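\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Occupation time of the SSEP with Glauber dynamics]{A short proof of the nonequilibrium limit theorems for the occupation time of the SSEP with Glauber dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the symmetric simple exclusion process with Glauber dynamics, started from a non-stationary product measure. Zhao recently obtained a central limit theorem for its occupation time in dimension two, and a sample path moderate deviation principle in dimension one. We deduce both theorems from one self-contained computation of the Laplace transform. The argument also gives tightness in dimension two, and needs no smallness condition on the interaction.
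\end{abstract}

\maketitle

\section{Introduction}

De Masi, Ferrari and Lebowitz \cite{DFL} showed that a fast symmetric simple exclusion process (SSEP), superposed with a Glauber dynamics, is described at large scales by a reaction diffusion equation. The Glauber part destroys both the invariance of the Bernoulli measures and the self-duality of the SSEP. This makes the model a natural test case for nonequilibrium fluctuation theory.

This paper is about the time a given site spends occupied. In equilibrium, the fluctuations of this quantity are well understood, see \cite{Kipnis,KV,GJ} and the recent work \cite{GYZ}; for moderate deviations, see \cite{GQ}. Out of equilibrium, the SSEP was treated by duality in \cite{EFX,XZ}. The one dimensional weakly asymmetric process was treated in \cite{FX}, using the refinement by Jara and Menezes \cite{JM1,JM2} of Yau's relative entropy method \cite{Yau}.

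For the SSEP with a weakly interacting Glauber dynamics, Zhao \cite{Zhao} proved two main theorems by two separate arguments. The first is the convergence of the finite dimensional distributions of the occupation time in dimension two. Its proof combines a martingale central limit theorem with a correlation estimate, the flow lemma, a replacement estimate and the sharp entropy bound, which are taken from \cite{DFL,JM1,JM2,GJMM}. The second is a sample path moderate deviation principle (MDP) in dimension one. It is transferred from the MDP for the density field \cite{ZhaoField} by a superexponential replacement lemma, based on a logarithmic Sobolev inequality.

We prove both theorems at once, quoting only textbook facts. Proposition \ref{prop:laplace} states that the Laplace transform of the occupation time is asymptotically Gaussian, and the two theorems, including tightness and exponential tightness, are short consequences. Along the way we settle two points left open in \cite{Zhao}: tightness in dimension two, and whether the correlation estimate can be avoided. The interaction need not be small, and an MDP in dimension two follows in a narrow range of scales. We do not consider dimensions $d\geq3$, nor the extension to other additive functionals in \cite[Corollary 2.10]{Zhao}.

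The proof has three steps. First, we write the exponential martingale of a linear function of the configuration whose coefficients solve a backward equation with zero terminal value. This is the usual Duhamel device, see \cite{HS} and, for occupation times, \cite{BZ}. It leaves no term at the final time, so the law of the process at positive times never has to be estimated separately. Second, we bound the quadratic term created by the Glauber dynamics by the Dirichlet form and the entropy (Lemma \ref{lem:static}). This is a version of the main lemma of Jara and Menezes \cite{JM1}, and we keep their scheme of an integration by parts followed by the entropy inequality. However, a single identity for the resolvent of the Laplacian replaces their flows and box averages. Third, we turn this bound into an exponential moment estimate (Lemma \ref{lem:exp}). In \cite{BD,ZhaoField,Zhao}, the entropy is absorbed at this point by a logarithmic Sobolev inequality. Instead, we differentiate an $L^{p(t)}$ norm, as Gross \cite{Gross} did, but with a \emph{decreasing} exponent. This produces a negative entropy term with as large a coefficient as we need.

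Section \ref{sec:model} describes the model and the results, and Section \ref{sec:prelim} contains the three basic lemmas. The Laplace transform is computed in Section \ref{sec:laplace}. Fluctuations and moderate deviations are derived in Sections \ref{sec:fluc} and \ref{sec:mdp}.

\section{Model and results}\label{sec:model}

Throughout, $d\in\{1,2\}$, $\T_n^d=\Z^d/n\Z^d$ and $\Omega_n^d=\{0,1\}^{\T_n^d}$. We write $y\sim x$ for neighbors, and $\sum_{\{x,y\}}$ for a sum over unordered bonds. Fix $a,b>0$ and $\lambda>-a$. The process $\eta(t)$ has generator $L_n=n^2L_n^{\rm ex}+L_n^{\rm r}$, where
\[
L_n^{\rm ex}f(\eta)=\sum_{\{x,y\}}[f(\eta^{x,y})-f(\eta)],\qquad
L_n^{\rm r}f(\eta)=\sum_x c_x(\eta)[f(\eta^x)-f(\eta)].
\]
Here $\eta^{x,y}$ is $\eta$ with $\eta_x$ and $\eta_y$ exchanged, $\eta^x$ is $\eta$ with $\eta_x$ flipped, and
\[
c_x(\eta)=\Big(a+\frac{\lambda}{2d}\sum_{y\sim x}\eta_y\Big)(1-\eta_x)+b\eta_x .
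\]
Let $\rho$ be the unique zero in $(0,1)$ of $F(u)=(a+\lambda u)(1-u)-bu$. Then $F'(\rho)=-(a+\lambda\rho^2)/\rho<0$. Put $\chi=\rho(1-\rho)$ and $\bar\eta_x=\eta_x-\rho$. The process starts from the Bernoulli product measure $\nu$ of density $\rho$, which is not stationary if $\lambda\neq0$. Its law and expectation are denoted by $\P$ and $\E$. For a fixed $T>0$, the rescaled occupation time is the random element of $C([0,T],\R)$ given by
\[
\Gamma^n(t)=\beta_n\int_0^t\bar\eta_0(s)\,ds,\qquad
\beta_n=\begin{cases}\sqrt n,& d=1,\\ n/\sqrt{\log n},& d=2.\end{cases}
\]

\subsection{Fluctuations}
The limit is a centered Gaussian process $Z$. If $d=2$, it is $Z_t=\sqrt{\chi/\pi}\,B(t)$ with $B$ a standard Brownian motion. If $d=1$, let $\mathcal Y$ solve, on the unit circle,
\begin{equation}\label{spde}
\partial_t\mathcal Y=\Delta\mathcal Y+F'(\rho)\mathcal Y+\sqrt{2\chi}\,\nabla\dot{\mathcal W}^1+\sqrt{2b\rho}\,\dot{\mathcal W}^2 .
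\end{equation}
Here $\dot{\mathcal W}^1,\dot{\mathcal W}^2$ are space-time white noises, $\mathcal Y_0$ is a spatial white noise of variance $\chi$, and the three are independent. Let $J$ be a smooth even probability density supported in $(-1,1)$, and $J_\varepsilon=\varepsilon^{-1}J(\cdot/\varepsilon)$. Then $Z_t=\lim_{\varepsilon\to0}\int_0^t\mathcal Y_s(J_\varepsilon)\,ds$. This limit exists in $L^2$, as we will see in the proof of Lemma \ref{lem:variance}.

\begin{theorem}\label{thm:clt}
For $d\in\{1,2\}$ and every $\lambda>-a$, $\Gamma^n$ converges in distribution to $Z$ in $C([0,T],\R)$.
\end{theorem}

Theorem 2.8 of \cite{Zhao} is the finite dimensional part of this statement, for $d=2$ and small $|\lambda|$.

\subsection{Moderate deviations}
For $\mathbf t=(t_1,\dots,t_k)$ with $0<t_1<\dots<t_k\leq T$, let $\Sigma_{\mathbf t}$ be the covariance matrix of $(Z_{t_i})_{i\leq k}$. It is invertible by Lemma \ref{lem:variance}. For $\gamma\in C([0,T],\R)$, write $\gamma_{\mathbf t}=(\gamma(t_i))_{i\leq k}$ and set
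\[
\mathcal I_T(\gamma)=\sup_{k,\mathbf t}\ \tfrac12\,\gamma_{\mathbf t}^{\rm T}\Sigma_{\mathbf t}^{-1}\gamma_{\mathbf t}\quad\text{if }\gamma(0)=0,
\qquad \mathcal I_T(\gamma)=+\infty\quad\text{otherwise}.
\]
Let $r_n=\sqrt n$ if $d=1$, and $r_n=\log n$ if $d=2$. We write $a_n\ll r_n$ for $a_n/r_n\to0$.

\begin{theorem}\label{thm:mdp}
Let $d\in\{1,2\}$, $\lambda>-a$ and $1\ll a_n\ll r_n$. For every closed set $\mathcal C$ and open set $\mathcal O$ of $C([0,T],\R)$,
\[
\limsup_{n\to\infty}\frac1{a_n^2}\log\P\Big(\frac{\Gamma^n}{a_n}\in\mathcal C\Big)\leq-\inf_{\mathcal C}\mathcal I_T,\qquad
\liminf_{n\to\infty}\frac1{a_n^2}\log\P\Big(\frac{\Gamma^n}{a_n}\in\mathcal O\Big)\geq-\inf_{\mathcal O}\mathcal I_T .
\]
\end{theorem}

Theorem 2.9 of \cite{Zhao} is the case $d=1$ with small $|\lambda|$.

\begin{remark}
The definition of $\mathcal I_T$ is printed in \cite{Zhao} with an infimum over $\mathbf t$. This is a misprint: the passage from finite dimensional distributions to paths used there yields the supremum.
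\end{remark}

\section{Preliminaries}\label{sec:prelim}

From now on $n$ is large, and $c,C$ are positive constants depending only on $a,b,\lambda,T$, unless stated otherwise.

\subsection{Notation and standard facts}
For $u,v:\T_n^d\to\R$, let $\ip uv=\sum_xu(x)v(x)$, $\nabla_{x,y}u=u(y)-u(x)$ and $\Delta u(x)=\sum_{y\sim x}\nabla_{x,y}u$. The norms $\|u\|_p$ and $\|\nabla u\|_p$ refer to the counting measure on sites and on unordered bonds. For a function $\psi$ of time, $\|\psi\|_{L^p}$ is the norm of $L^p([0,T])$.

The functions $x\mapsto e^{2\pi ik\cdot x/n}$, with $k\in\Z^d\cap(-n/2,n/2]^d$, are eigenfunctions of $-n^2\Delta$. The eigenvalues are
\[
\mu_k=4n^2\sum_{j=1}^d\sin^2(\pi k_j/n),\qquad 16|k|^2\leq\mu_k\leq4\pi^2|k|^2 .
\]
Hence the trace of $(1-n^2\Delta)^{-1}$ satisfies
\begin{equation}\label{trace}
1\leq R_n:=\sum_k\frac1{1+\mu_k}\leq C\,r_n^{d-1}.
\end{equation}

We write $\nu(V)=\int V\,d\nu$. For a probability density $f$ with respect to $\nu$ and a function $V:\Omega_n^d\to\R$, let $\Ent(f)=\nu(f\log f)$ and
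\[
D(f)=\sum_{\{x,y\}}\nu\Big(\big[\sqrt{f(\eta^{x,y})}-\sqrt{f(\eta)}\,\big]^2\Big),\qquad
[V]^2=\sum_x\max_\eta|V(\eta^x)-V(\eta)|^2 .
\]
The entropy inequality and the bounded differences inequality \cite[Chapters 4 and 6]{BLM} read
\begin{equation}\label{standard}
\nu(Vf)\leq\Ent(f)+\log\nu(e^V),\qquad \log\nu(e^V)\leq\nu(V)+\tfrac18[V]^2 .
\end{equation}

For $h:\T_n^d\to\R$, define
\[
Q_h(\eta)=\sum_xh(x)\,\bar\eta_x\sum_{y\sim x}\bar\eta_y .
\]
This function appears both in the drift and in the failure of $\nu$ to be invariant. Indeed, let $L_n^*$ be the adjoint of $L_n$ in $L^2(\nu)$ and $N=n^2+\lambda(1-\rho)/(2d)$. We check in Appendix \ref{app} that
\begin{equation}\label{identities}
L_n\ip h{\bar\eta}=\ip{(N\Delta+F'(\rho))h}{\bar\eta}-\frac\lambda{2d}Q_h,\qquad
L_n^*\mathbf 1=(L_n^{\rm r})^*\mathbf 1=\frac\lambda{2d\rho}Q_{\mathbf 1}.
\end{equation}

\subsection{The quadratic term}

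\begin{lemma}\label{lem:static}
For every $A\geq1$ there is $K>0$, independent of $n$, such that for all $h$ with $\|h\|_\infty\leq A$ and all densities $f$,
\[
\nu(Q_hf)\leq n^2D(f)+K\big(\Ent(f)+R_n\big).
\]
\end{lemma}

\begin{proof}
In this proof $C$ may depend on $A$. Let $G=(1-n^2\Delta)^{-1}$, and let $g(x-y)$ be its kernel, so that $g(0)=n^{-d}R_n\leq1/2$. By symmetry and $(1-n^2\Delta)g(0)=1$, for every $y\sim0$,
\[
n^2\big(g(0)-g(y)\big)=\kappa:=\frac{1-g(0)}{2d}\in\big[\tfrac18,\tfrac12\big].
\]
Put $\xi_x=h(x)\bar\eta_x$ and, for $x\sim y$,
\[
w_{x,y}=n^2\nabla_{x,y}G\xi-\kappa\nabla_{x,y}\xi .
\]
The coefficients of $\xi_x$ and $\xi_y$ cancel, so $w_{x,y}$ does not depend on $\eta_x$ or $\eta_y$. Summing by parts and using $-n^2\Delta G=1-G$,
\[
\sum_{\{x,y\}}w_{x,y}\nabla_{x,y}\eta=\ip{\xi-G\xi}{\bar\eta}-\kappa\big(2d\ip\xi{\bar\eta}-Q_h\big).
\]
Since $1-2d\kappa=g(0)$, this is the identity
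\begin{equation}\label{resolvent}
\kappa Q_h=\sum_{\{x,y\}}w_{x,y}\nabla_{x,y}\eta+\ip{G\xi}{\bar\eta}-g(0)\ip\xi{\bar\eta}.
\end{equation}

The last term is at most $AR_n$ in absolute value. Since $G$ is positive definite, the middle one is at most $\frac12\ip\xi{G\xi}+\frac12\ip{\bar\eta}{G\bar\eta}$. For the first, the map $\eta\mapsto\eta^{x,y}$ preserves $\nu$ and $w_{x,y}$ and changes the sign of $\nabla_{x,y}\eta$. Writing $\tilde f(\eta)=f(\eta^{x,y})$ and factoring $f-\tilde f$ as a difference of squares, we get
\[
\nu(w_{x,y}\nabla_{x,y}\eta\,f)=\tfrac12\nu\big(w_{x,y}\nabla_{x,y}\eta\,(f-\tilde f)\big)
\leq\kappa n^2\nu\big((f^{1/2}-\tilde f^{1/2})^2\big)+\frac{\nu(w_{x,y}^2f)}{4\kappa n^2}.
\]
Moreover, $n^2\|\nabla G\xi\|_2^2=\ip{G\xi}{\xi-G\xi}\leq\ip\xi{G\xi}$, so that
$n^{-2}\sum_{\{x,y\}}w_{x,y}^2\leq2\ip\xi{G\xi}+Cn^{d-2}$.
As $n^{d-2}\leq R_n$, \eqref{resolvent} gives
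\begin{equation}\label{reduced}
\nu(Q_hf)\leq n^2D(f)+C\,\nu\big(\ip\xi{G\xi}f\big)+C\,\nu\big(\ip{\bar\eta}{G\bar\eta}f\big)+CR_n .
\end{equation}

We bound the quadratic forms by the standard Gaussian linearization, as in \cite{HKZ}. Let $\zeta$ be a centered Gaussian vector with covariance $G$. By the second inequality in \eqref{standard},
\[
\nu\big(e^{\ip\xi{G\xi}/A^2}\big)=E\,\nu\big(e^{\sqrt2\ip\zeta\xi/A}\big)\leq E\,e^{\|\zeta\|_2^2/4}
=\prod_k\Big(1-\frac1{2(1+\mu_k)}\Big)^{-1/2}\leq e^{R_n}.
\]
By the first one, $\nu(\ip\xi{G\xi}f)\leq A^2(\Ent(f)+R_n)$. The choice $h=\mathbf 1$ gives the same bound for $\ip{\bar\eta}{G\bar\eta}$. Inserting both in \eqref{reduced} proves the lemma.
\end{proof}

\subsection{Exponential moments}

\begin{lemma}\label{lem:exp}
There is $\varepsilon_0>0$, independent of $n$, with the following property. Let $h_t:\T_n^d\to\R$ and $V_t:\Omega_n^d\to\R$ be continuous in $t\in[0,T]$, with $\|h_t\|_\infty\leq\varepsilon_0$ and $\nu(V_t)=0$. Then
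\[
\log\E\exp\Big\{\int_0^T(Q_{h_t}+V_t)(\eta(t))\,dt\Big\}\leq CR_n+C\int_0^T[V_t]^2\,dt .
\]
\end{lemma}

\begin{proof}
Let $K$ be given by Lemma \ref{lem:static} for $A=1+|\lambda|/(2d\rho)$. Set
\[
q(t)=\tfrac12e^{-(K+1)t},\qquad p(t)=\frac1{1-q(t)}\in(1,2],\qquad\varepsilon_0=q(T).
\]
Let $W_t=Q_{h_t}+V_t$, and define $u_t>0$ by
\[
u_t(\eta)\,\nu(\{\eta\})=\E\Big[e^{\int_0^tW_s(\eta(s))\,ds}\,\mathbf 1\{\eta(t)=\eta\}\Big].
\]
By the Feynman--Kac formula, $\partial_tu=L_n^*u+Wu$ and $u_0=1$. The expectation in the lemma equals $\nu(u_T)$, which is at most $\|u_T\|_{L^{p(T)}(\nu)}$. Let $f=u^p/\nu(u^p)$. Since $p'/p^2=q'$, differentiation gives
\begin{equation}\label{derivative}
\frac d{dt}\log\|u\|_{L^p(\nu)}=q'\Ent(f)+\nu(Wf)+\frac{\nu(uL_nu^{p-1})}{\nu(u^p)}.
\end{equation}

For $y,z>0$, we have
\[
y(z^{p-1}-y^{p-1})\leq q(z^p-y^p),\qquad (z-y)(z^{p-1}-y^{p-1})\geq\frac{4q}p(z^{p/2}-y^{p/2})^2 .
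\]
The first is Young's inequality. The second is the Cauchy--Schwarz inequality for $\int_y^zs^{p/2-1}ds$. The first one shows that
\[
\nu(uL_n^{\rm r}u^{p-1})\leq q\,\nu(L_n^{\rm r}u^p)=q\,\nu(u^p)\,\nu(fL_n^*\mathbf 1).
\]
The second one, together with $p\leq2$ and the symmetry of $L_n^{\rm ex}$ in $L^2(\nu)$, shows that
\[
\nu(uL_n^{\rm ex}u^{p-1})=-\frac12\sum_{\{x,y\}}\nu\Big(\big[u(\eta^{x,y})-u(\eta)\big]\big[u^{p-1}(\eta^{x,y})-u^{p-1}(\eta)\big]\Big)\leq-q\,\nu(u^p)D(f).
\]
Let $\tilde h=h_t/q+\lambda/(2d\rho)$, so that $\|\tilde h\|_\infty\leq A$. By \eqref{identities} and $q'=-(K+1)q$, the right hand side of \eqref{derivative} is at most
\[
q\big\{\nu(Q_{\tilde h}f)-n^2D(f)-K\Ent(f)\big\}+q\big\{\nu(q^{-1}V_tf)-\Ent(f)\big\}\leq KR_n+\frac{[V_t]^2}{8\varepsilon_0},
\]
where we used Lemma \ref{lem:static} and \eqref{standard}. It remains to integrate over $[0,T]$.
\end{proof}

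\subsection{The backward equation}
Let $\psi:[0,T]\to\R$ be bounded and measurable. Let $H=H^\psi$ be the solution, Lipschitz in time, of
\begin{equation}\label{backward}
\partial_tH_t+(N\Delta+F'(\rho))H_t=-\beta_n\psi(t)\,\delta_0,\qquad H_T=0 ,
\end{equation}
where $\delta_0$ is the indicator function of the origin. With $\omega_k=Nn^{-2}\mu_k-F'(\rho)$, it is given by
\begin{equation}\label{fourier}
H_t(x)=\frac{\beta_n}{n^d}\sum_kv_k(t)\,e^{2\pi ik\cdot x/n},\qquad v_k(t)=\int_t^Te^{-\omega_k(s-t)}\psi(s)\,ds .
\end{equation}
Note that $\omega_k\geq c(1+|k|)^2$. We define the quadratic form
\begin{equation}\label{sigma}
\begin{aligned}
\sigma_n^2(\psi)&=\chi\|H_0\|_2^2+\int_0^T\big(2\chi n^2\|\nabla H_t\|_2^2+2b\rho\|H_t\|_2^2\big)\,dt\\
&=\frac{\beta_n^2}{n^d}\sum_k\Big(\chi\,v_k(0)^2+(2\chi\mu_k+2b\rho)\|v_k\|_{L^2}^2\Big),
\end{aligned}
\end{equation}
where the second equality is Parseval's identity.

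\begin{lemma}\label{lem:H}
We have $\sigma_n^2(\psi)\leq C\|\psi\|_{L^2}^2$, and
\[
\sup_t\|H_t\|_\infty\leq\frac{C\|\psi\|_{L^4}}{\sqrt n},\qquad
\int_0^T\big(n^4\|\nabla H_t\|_4^4+\|H_t\|_4^4\big)\,dt\leq\frac{C\|\psi\|_{L^4}^4}{r_n^2}.
\]
\end{lemma}

\begin{proof}
For $p\in\{2,4\}$, H\"older's inequality and Young's convolution inequality give
\[
\sup_t|v_k(t)|\leq\omega_k^{-1+1/p}\|\psi\|_{L^p},\qquad\|v_k\|_{L^p}\leq\omega_k^{-1}\|\psi\|_{L^p}.
\]
With $p=2$ and \eqref{trace}, we get $\sigma_n^2(\psi)\leq C\beta_n^2n^{-d}R_n\|\psi\|_{L^2}^2\leq C\|\psi\|_{L^2}^2$. With $p=4$ we get the second bound, because $\beta_nn^{-d}\sum_k(1+|k|)^{-3/2}\leq Cn^{-1/2}$ in both dimensions.

For the third, recall the Hausdorff--Young inequality: if $u(x)=n^{-d}\sum_k\hat u_ke^{2\pi ik\cdot x/n}$, then $\|u\|_4^4\leq(n^{-d}\sum_k|\hat u_k|^{4/3})^3$. When $u$ is $H_t$, or $n$ times its increment in a coordinate direction, $|\hat u_k|\leq C\beta_n(1+|k|)|v_k(t)|$. By the triangle inequality in $L^3([0,T])$, the integral in the lemma is therefore at most
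\[
C\beta_n^4\Big(n^{-d}\sum_k\big((1+|k|)\|v_k\|_{L^4}\big)^{4/3}\Big)^3
\leq C\beta_n^4\|\psi\|_{L^4}^4\Big(n^{-d}\sum_k(1+|k|)^{-4/3}\Big)^3 .
\]
The last cube is $O(n^{-3})$ if $d=1$ and $O(n^{-4})$ if $d=2$, as required.
\end{proof}

\section{The Laplace transform}\label{sec:laplace}

For bounded measurable $\psi:[0,T]\to\R$, let
\[
X_n(\psi)=\beta_n\int_0^T\psi(t)\,\bar\eta_0(t)\,dt,\qquad\Lambda_n(\psi)=\log\E\,e^{X_n(\psi)} .
\]

\begin{proposition}\label{prop:laplace}
Let $1\leq a_n\ll r_n$. If $\psi_n$ are bounded measurable functions with $\|\psi_n\|_{L^4}=O(a_n)$, then
\[
\Lambda_n(\psi_n)=\tfrac12\sigma_n^2(\psi_n)+o(a_n^2).
\]
\end{proposition}

\begin{proof}
Write $\psi=\psi_n$, $X=X_n(\psi)$ and $H=H^\psi$. By Lemma \ref{lem:H},
\begin{equation}\label{small}
\sigma_n^2(\psi)=O(a_n^2),\qquad\sup_t\|H_t\|_\infty=O(a_n/\sqrt n)=o(1).
\end{equation}

\emph{Step 1: the exponential martingale.} Let $U_t(\eta)=\ip{H_t}{\bar\eta}$ and $\varphi(z)=e^z-1-z$. Then $e^{-U_t}L_ne^{U_t}=L_nU_t+\Phi_t$, where
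\[
\Phi_t(\eta)=n^2\sum_{\{x,y\}}\varphi\big(-\nabla_{x,y}H_t\,\nabla_{x,y}\eta\big)+\sum_xc_x(\eta)\,\varphi\big(H_t(x)(1-2\eta_x)\big).
\]
Hence, by \eqref{identities} and \eqref{backward},
\[
e^{-U_t}(\partial_t+L_n)e^{U_t}=-\beta_n\psi(t)\bar\eta_0-\frac\lambda{2d}Q_{H_t}+\Phi_t .
\]
Conditionally on $\eta(0)$, the random variable
\[
\exp\Big\{U_T(\eta(T))-U_0(\eta(0))-\int_0^T\big(e^{-U_t}(\partial_t+L_n)e^{U_t}\big)(\eta(t))\,dt\Big\}
\]
has mean one \cite[Appendix 1.7]{KL}. Since $U_T=0$, it follows that
\[
\log\E\,e^{X-\mathcal E}=\log\nu(e^{U_0})+\int_0^T\nu(\Phi_t)\,dt,\quad\text{where}\quad
\mathcal E=\int_0^T\Big(\Phi_t-\nu(\Phi_t)-\frac\lambda{2d}Q_{H_t}\Big)(\eta(t))\,dt .
\]
As $z\to0$, $\varphi(z)=(1+o(1))z^2/2$ and $\log\nu(e^{z\bar\eta_x})=(1+o(1))\chi z^2/2$. Also, $\nu((\nabla_{x,y}\eta)^2)=2\chi$ and $\nu(c_x)=F(\rho)+2b\rho=2b\rho$. Thus \eqref{sigma} and \eqref{small} give
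\begin{equation}\label{main}
\log\E\,e^{X-\mathcal E}=\tfrac12\sigma_n^2(\psi)+o(a_n^2).
\end{equation}

\emph{Step 2: the error term.} Flipping a site changes only the terms of $\Phi_t$ within distance one of that site. Since $0\leq\varphi(z)\leq z^2$ for $|z|\leq1$,
\[
[\Phi_t]^2\leq C\big(n^4\|\nabla H_t\|_4^4+\|H_t\|_4^4\big).
\]
By Lemma \ref{lem:H}, $\int_0^T[\Phi_t]^2dt=O(a_n^4/r_n^2)$. Let $\theta=(r_n/a_n)^{d-1/2}$. Then $\theta\to\infty$ and $\theta a_n/\sqrt n\to0$. By \eqref{small}, Lemma \ref{lem:exp} applies to $\pm\theta\mathcal E$. Together with \eqref{trace}, it yields
\begin{equation}\label{error}
\frac1{\theta a_n^2}\log\E\,e^{\pm\theta\mathcal E}\leq O\Big(\frac{r_n^{d-1}}{\theta a_n^2}+\frac{\theta a_n^2}{r_n^2}\Big)
=O\Big(r_n^{-1/2}+\Big(\frac{a_n}{r_n}\Big)^{5/2-d}\Big)=o(1).
\end{equation}

\emph{Step 3: conclusion.} By H\"older's inequality,
\begin{align*}
\Lambda_n\Big(\frac\theta{\theta+1}\psi\Big)&\leq\frac\theta{\theta+1}\log\E\,e^{X-\mathcal E}+\frac1{\theta+1}\log\E\,e^{\theta\mathcal E},\\
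\log\E\,e^{X-\mathcal E}&\leq\frac{\theta-1}\theta\,\Lambda_n\Big(\frac\theta{\theta-1}\psi\Big)+\frac1\theta\log\E\,e^{-\theta\mathcal E}.
\end{align*}
These two inequalities, as well as \eqref{main} and \eqref{error}, hold for every sequence $\psi$ with $\|\psi\|_{L^4}=O(a_n)$. We use the first with $\psi=(1+\theta^{-1})\psi_n$ and the second with $\psi=(1-\theta^{-1})\psi_n$. In both cases $\sigma_n^2(\psi)=\sigma_n^2(\psi_n)+o(a_n^2)$, so we obtain the required upper and lower bounds on $\Lambda_n(\psi_n)$.
\end{proof}

\section{Fluctuations}\label{sec:fluc}

In this section we identify the limit of $\sigma_n^2$, establish tightness, and prove Theorem \ref{thm:clt}. The two lemmas will also serve for the moderate deviations.

\subsection{The limiting variance}

\begin{lemma}\label{lem:variance}
For every bounded measurable $\psi$, the limit $\sigma^2(\psi)=\lim_n\sigma_n^2(\psi)$ exists. It is at most $C\|\psi\|_{L^2}^2$, and it is positive unless $\psi=0$ almost everywhere. For real numbers $z_i$ and times $t_i\in[0,T]$,
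\[
\sigma^2\Big(\sum_iz_i\mathbf 1_{[0,t_i]}\Big)=\operatorname{Var}\Big(\sum_iz_iZ_{t_i}\Big).
\]
\end{lemma}

\begin{proof}
The upper bound comes from Lemma \ref{lem:H}.

Let $d=2$, so that $\beta_n^2n^{-d}=1/\log n$. Since $|v_k|\leq\|\psi\|_{L^\infty}/\omega_k$ and $\sum_k\omega_k^{-2}\leq C$, \eqref{sigma} becomes
\[
\sigma_n^2(\psi)=\frac{2\chi}{\log n}\sum_{k\neq0}\frac{\mu_k}{\omega_k^2}\,\|\omega_kv_k\|_{L^2}^2+o(1).
\]
The kernels $\omega e^{-\omega s}\mathbf 1\{s>0\}$ form an approximate identity as $\omega\to\infty$. Hence $\|\omega_kv_k\|_{L^2}\to\|\psi\|_{L^2}$ as $|k|\to\infty$, uniformly in $n$. Moreover, $\omega_k=\mu_k+O(1)$ and $\mu_k=4\pi^2|k|^2+O(|k|^4/n^2)$, so
\[
\frac{\mu_k}{\omega_k^2}=\frac1{4\pi^2|k|^2}+O\big(|k|^{-4}+n^{-2}\big).
\]
As $\sum_{k\neq0}|k|^{-2}=2\pi\log n+O(1)$, we find $\sigma^2(\psi)=(\chi/\pi)\|\psi\|_{L^2}^2$, which proves the lemma for $d=2$.

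Let $d=1$, so that $\beta_n^2n^{-d}=1$. The $k$-th term of \eqref{sigma} is $O((1+|k|)^{-2})$, uniformly in $n$. By dominated convergence,
\[
\sigma^2(\psi)=\sum_{k\in\Z}S_k,\qquad S_k=\chi\,v_k(0)^2+(8\pi^2k^2\chi+2b\rho)\|v_k\|_{L^2}^2,
\]
where $v_k$ is now given by \eqref{fourier} with $\omega_k=4\pi^2k^2-F'(\rho)$. If $S_0=0$, then $v_0=0$, and so $\psi=\omega_0v_0-v_0'=0$ almost everywhere.

By \eqref{spde}, the modes $Y^0=\mathcal Y(1)$ and $Y^k=\mathcal Y(\sqrt2\cos(2\pi k\,\cdot))$, $k\geq1$, are independent Ornstein--Uhlenbeck processes:
\[
dY^k_t=-\omega_kY_t^k\,dt+(8\pi^2k^2\chi+2b\rho)^{1/2}dB^k_t,\qquad\operatorname{Var}Y_0^k=\chi .
\]
Integrating $d(v_kY^k)$ gives $\int_0^T\psi Y^kdt=v_k(0)Y_0^k+(8\pi^2k^2\chi+2b\rho)^{1/2}\int_0^Tv_k\,dB^k$, which has variance $S_k$. Finally, $\mathcal Y(J_\varepsilon)=Y^0+\sqrt2\sum_{k\geq1}\hat J(\varepsilon k)Y^k$, where $\hat J(s)=\int J(u)\cos(2\pi su)\,du$ is bounded by one and tends to one as $s\to0$. Thus $\int_0^T\psi(t)\mathcal Y_t(J_\varepsilon)\,dt$ converges in $L^2$ to a variable of variance $S_0+2\sum_{k\geq1}S_k=\sigma^2(\psi)$.
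\end{proof}

\subsection{Tightness}

\begin{lemma}\label{lem:tight}
Let $1\leq a_n\ll r_n$. There are compact sets $\mathcal K_M\subset C([0,T],\R)$ such that, for all large $n$ and all $M>0$,
\[
\P(\Gamma^n/a_n\notin\mathcal K_M)\leq8\,e^{(C-M)a_n^2}.
\]
\end{lemma}

\begin{proof}
The sequence $\psi_n$ in Proposition \ref{prop:laplace} is arbitrary. Hence, by Lemma \ref{lem:H}, for large $n$ we have $\Lambda_n(\psi)\leq Ca_n^2$ for all bounded $\psi$ with $\|\psi\|_{L^4}\leq a_n$. Taking $\psi=\pm a_n(t-s)^{-1/4}\mathbf 1_{[s,t]}$ and using Markov's inequality, for all $s<t$ and $z>0$,
\[
\P\big(|\Gamma^n(t)-\Gamma^n(s)|>z\,a_n(t-s)^{1/4}\big)\leq2e^{(C-z)a_n^2}.
\]
Let $\mathcal K_M$ be the set of continuous paths $\gamma$ with $\gamma(0)=0$ such that $|\gamma(t)-\gamma(s)|\leq(M+j)(t-s)^{1/4}$ for every $j\geq0$ and each of the $2^j$ dyadic subintervals $[s,t]\subset[0,T]$ of length $2^{-j}T$. Since $\sum_j(M+j)2^{-j/4}<\infty$, this closed set is equicontinuous, hence compact. A union bound gives
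\[
\P(\Gamma^n/a_n\notin\mathcal K_M)\leq\sum_{j\geq0}2^{j+1}e^{(C-M-j)a_n^2}\leq8\,e^{(C-M)a_n^2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:clt}}
Take $a_n=1$. Proposition \ref{prop:laplace} and Lemma \ref{lem:variance}, applied to $\psi=\sum_iz_i\mathbf 1_{[0,t_i]}$, show that the moment generating function of $(\Gamma^n(t_i))_i$ converges everywhere to that of the Gaussian vector $(Z_{t_i})_i$. So the finite dimensional distributions converge. By Lemma \ref{lem:tight}, the sequence $\Gamma^n$ is tight. \qed

\section{Moderate deviations}\label{sec:mdp}

In this section we prove Theorem \ref{thm:mdp}. We use the following form of the G\"artner--Ellis theorem \cite[Corollary 4.6.14]{DZ}. Let $\xi_n$ be random elements of a Banach space, exponentially tight at speed $a_n^2\to\infty$. Suppose that $\Lambda(m)=\lim_na_n^{-2}\log E\,e^{a_n^2m(\xi_n)}$ exists and is finite for every $m$ in the dual space, and that $\Lambda$ is Gateaux differentiable. Then $\xi_n$ satisfies the large deviation principle with speed $a_n^2$ and rate function $\Lambda^*(\gamma)=\sup_m\{m(\gamma)-\Lambda(m)\}$.

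By Lemma \ref{lem:tight}, $\xi_n=\Gamma^n/a_n$ is exponentially tight in $C([0,T],\R)$. An element of the dual space is a finite signed measure $m$ on $[0,T]$. By Fubini's theorem, $m(\Gamma^n)=X_n(\psi_m)$, where $\psi_m(t)=m([t,T])$ is bounded. By Proposition \ref{prop:laplace} and Lemma \ref{lem:variance},
\[
\Lambda(m)=\lim_{n\to\infty}a_n^{-2}\Lambda_n(a_n\psi_m)=\tfrac12\sigma^2(\psi_m).
\]
This is a finite quadratic form in $m$, so it is Gateaux differentiable. The MDP therefore holds with rate function $\Lambda^*$.

It remains to check that $\Lambda^*=\mathcal I_T$. Let $m_j$ be the image of $m$ under rounding up to a multiple of $T/j$. Then $m_j(\gamma)\to m(\gamma)$ and $\psi_{m_j}\to\psi_m$ in $L^2$. Since the form $\sigma^2$ is bounded in $L^2$, the supremum defining $\Lambda^*$ may be restricted to finitely supported $m$. An atom at $0$ does not affect $\Lambda(m)$. Thus $\Lambda^*(\gamma)=+\infty$ if $\gamma(0)\neq0$. If $\gamma(0)=0$, Lemma \ref{lem:variance} gives
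\[
\Lambda^*(\gamma)=\sup_{k,\mathbf t}\ \sup_{z\in\R^k}\Big\{z^{\rm T}\gamma_{\mathbf t}-\tfrac12z^{\rm T}\Sigma_{\mathbf t}z\Big\}=\mathcal I_T(\gamma).
\]
This proves Theorem \ref{thm:mdp}. \qed

\appendix

\section{Calculations}\label{app}

We verify \eqref{identities}. Let $s_x=\frac1{2d}\sum_{y\sim x}\bar\eta_y=\bar\eta_x+\frac1{2d}\Delta\bar\eta_x$, so that the birth rate at $x$ is $B_x=a+\lambda\rho+\lambda s_x$. Since $F(\rho)=0$,
\begin{align*}
L_n^{\rm r}\eta_x=B_x(1-\eta_x)-b\eta_x&=-(a+\lambda\rho+b)\bar\eta_x+\lambda(1-\rho)s_x-\lambda\bar\eta_xs_x\\
&=F'(\rho)\bar\eta_x+\frac{\lambda(1-\rho)}{2d}\Delta\bar\eta_x-\lambda\bar\eta_xs_x .
\end{align*}
Adding $n^2L_n^{\rm ex}\eta_x=n^2\Delta\bar\eta_x$ and summing against $h$ gives the first identity.

For the second, $(L_n^{\rm ex})^*\mathbf 1=0$ because exchanges preserve $\nu$. The contribution of the site $x$ to $(L_n^{\rm r})^*\mathbf 1$ is
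\[
\eta_x\Big(\frac{1-\rho}\rho B_x-b\Big)+(1-\eta_x)\Big(\frac\rho{1-\rho}\,b-B_x\Big)
=\frac{\bar\eta_x}\chi\big((1-\rho)B_x-b\rho\big)=\frac\lambda\rho\,\bar\eta_xs_x ,
\]
and it remains to sum over $x$.

\end{document}
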